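\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kb}[1]{\langle #1\rangle}
\newcommand{\ca}{{\cap}}
\newcommand{\cu}{{\cup}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\tr}{tr}

\title{On Kauffman polynomials of knots with unknotting number one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the terms of the Kauffman polynomial $F_K(a,z)$ above any given $a$--degree can be prescribed arbitrarily, subject only to parity, with $K$ a ribbon knot of unknotting number one. Hence no function of the unknotting number $u(K)$ bounds $\min\deg_a F_K(a^{-1},z)$. This answers negatively a question of Stoimenow, who asked whether $2u(K)$ is such a bound. The main tool is a diagram with many twist sites which, under twisting, adds the Kauffman polynomials of certain knots up to an error of arbitrarily low degree.
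\end{abstract}

\maketitle

\section{Introduction}

For a knot $K$ with two--variable Kauffman polynomial $F_K(a,z)$, let
\[ m(K)=\min\deg_a F_K(a^{-1},z)=-\max\deg_a F_K(a,z). \]
Rudolph \cite{Rud90} showed that the maximal Thurston--Bennequin number satisfies $\overline{tb}(K)+1\le m(K)$. By the slice--Bennequin inequality \cite{Rud93}, it also satisfies $\overline{tb}(K)+1\le 2g_4(K)\le 2u(K)$, where $g_4$ is the slice genus and $u$ is the unknotting number. In Ohtsuki's problem list \cite[Section 1]{Oht}, Stoimenow asked whether these bounds are always comparable:
\begin{equation}\label{question}
m(K)\le 2u(K)\,?
\end{equation}
The inequality holds whenever the first bound is sharp, and hence for alternating knots \cite{Ng,Rut}. It is remarked in \cite{Oht} that the stronger inequality $m(K)\le 2g_4(K)$ can fail. In this note, we show that \eqref{question} fails by an arbitrarily large amount, already when $u(K)=1$.

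We call a polynomial in $\Z[a^{\pm1},z]$ \emph{even} if $i+j$ is even for each of its monomials $a^iz^j$. The Kauffman polynomial of every knot is even. This is the only restriction on its terms above a given degree.

\begin{thm}\label{mainthm}
Let $G\in\Z[a^{\pm1},z]$ be even, and let $n\in\Z$. There are infinitely many ribbon knots $K$ with $u(K)=1$ such that $F_K(a,z)$ and $G(a,z)$ have the same coefficient of $a^i$ for every $i\ge -n$.
\end{thm}

These knots are prime by Scharlemann's theorem \cite{Sch}. Taking $G=a^{-n}$ or $G=a^{-n}z$, according to the parity of $n$, we get the answer to Stoimenow's question:

\begin{cor}\label{coron}
For every $n\in\Z$, there are infinitely many knots $K$ with $u(K)=1$ and $m(K)=n$.
\end{cor}

The same entry of \cite{Oht} also asks whether $m(L)\le 1-\chi(L)$ for links $L$. We do not control the genus of our knots, and we do not address that question.

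Earlier realization theorems concern specializations of link polynomials, or truncations in $z$. Knots of unknotting number one realize every Alexander polynomial (Kondo \cite{Kon} and Sakai \cite{Sak}) and every polynomial $F_K(a,0)$ (Fujii \cite{Fuj}). Knots whose HOMFLY polynomials agree up to a given $z$--degree were constructed by Kawauchi \cite{Kaw} and Ito \cite{Ito}. In Theorem \ref{mainthm} there is no truncation in $z$. For example, the coefficient of the highest power of $a$ can be any nonzero polynomial in $z$ of the correct parity. When Rudolph's bound is sharp, this coefficient counts rulings of a Legendrian front \cite{Rut}, and its signs are constrained.

Our main tool is a way to add polynomials. We construct knots $K(S)$ of unknotting number at most one, indexed by certain tangles $S$. Any number of them can be merged into one knot, which is still unknotted by a single crossing change, and whose polynomial approximates $1+\sum_j(F_{K(S_j)}-1)$. This is done in the next section. The rest of the proof is a computation of leading coefficients.

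To analyze the merged knot, we regard a diagram with open twist sites as a multilinear form, and expand each twist in orthogonal idempotents. This technique was used by Champanerkar and Kofman \cite{CK} for the Kauffman bracket. The device of twisting different bands of a ribbon knot in opposite directions goes back to Kanenobu \cite{Kan}.

\section{Adding polynomials by twisting}

We use the Dubrovnik form $D_K$ of the Kauffman polynomial \cite{Kau}. For a knot, $D_K(a,z)=F_K(\sqrt{-1}\,a,-\sqrt{-1}\,z)$; see \cite{Lic}. On even polynomials, this substitution only changes the signs of certain monomials. So it suffices to prove Theorem \ref{mainthm} for $D_K$.

Tangle diagrams are unoriented. We write $XY$ for $X$ stacked on top of $Y$, and $X\otimes Y$ for $X$ placed to the left of $Y$. Let $1_m$ be the identity on $m$ strands. Let $\sigma_i$, $\ca_i$ and $\cu_i$ be the braid generator, the cap and the cup at positions $i$ and $i+1$, and let $e_i=\cu_i\ca_i$. On two strands we omit the index. The skein relations say that a disjoint circle has value $\delta=1+(a-a^{-1})/z$, and that
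\[
\sigma-\sigma^{-1}=z(1-e),\qquad \ca\sigma=a^{-1}\ca,\qquad \sigma\cu=a^{-1}\cu,\qquad \ca_i\sigma_{i\pm1}\cu_i=a.
\]
We will often use the regular isotopies
\begin{equation}\label{isot}
\ca_i\cu_{i\pm1}=1,\qquad \sigma_i\sigma_{i\pm1}\cu_i=\cu_{i\pm1},\qquad \ca_i\sigma_{i\pm1}\sigma_i=\ca_{i\pm1}.
\end{equation}
A closed diagram $L$ reduces to a scalar $\kb{L}$. If $K$ is a knot diagram with writhe $w$, then $D_K=a^{-w}\kb{K}/\delta$.

Over $\Q(a,z)$, the tangles with two endpoints at the bottom and two at the top span a commutative algebra with basis $1,\sigma,e$. This is the Birman--Murakami--Wenzl algebra on two strands \cite{BW,Mur}, and in it
\begin{equation}\label{square}
\sigma^2=1+z\sigma-za^{-1}e,\qquad \sigma^{-2}=1-z\sigma^{-1}+za\,e.
\end{equation}
Throughout, $O(a^d)$ denotes a rational function whose expansion in descending powers of $a$ has no term above $a^d$.

\begin{defn}
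Let $S$ be a tangle diagram that consists of two arcs, each running from the bottom to the top. We call $S$ \emph{retractable} if $\ca S$ is an unknotted arc. Then $\ca S=a^{w(S)}\ca$, where $w(S)$ is the writhe of that arc, and we put $\wh S=a^{-w(S)}S$.
\end{defn}

Thus $e\wh S=e$. Products of retractable tangles are retractable, and $\wh{ST}=\wh S\,\wh T$. The crossings $\sigma^{\pm1}$ are retractable, and $\wh\sigma=a\sigma$.

Let $x_m=\sigma_m\cdots\sigma_2\sigma_1^2\sigma_2\cdots\sigma_m$ be the braid in which strand $m+1$ encircles the first $m$ strands, with $x_0=1$. Define
\[
Z=\ca_3\,x_2,\qquad Z^*=\sigma_2\sigma_3^2\sigma_2\,\cu_1,\qquad W_m=\ca_{m+1}\,x_m\,\sigma_{m+1}^{-1}\,x_m.
\]
Here $Z$ has four endpoints at the bottom and two at the top. In it, the band formed by strands $3,4$ ends in a loop around the band formed by strands $1,2$. The tangle $Z^*$ is $Z$ rotated by $180^\circ$ in the plane. The tangle $W_m$ has $m+2$ endpoints at the bottom and $m$ at the top.

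The braid $x_m\sigma_{m+1}x_m$ is the product of $\sigma_{m+1}$ with the braid in which the last two strands, as a flat band, encircle the first $m$. A cap slides along this band. So changing one crossing of $W_m$ gives a trivial cap with one curl:
\begin{equation}\label{untie}
\ca_{m+1}\,x_m\,\sigma_{m+1}\,x_m=a^{-1}\ca_{m+1}.
\end{equation}

We need three more tangles. Let $Y_k=1_1\otimes\cu^{\otimes(k-1)}\otimes1_1$, which forks one band into $k$ bands, and let $Y_0=\ca$. Let $C_k$ consist of $2k$ nested caps. Finally, group $4k$ strands into consecutive pairs $\ell_1,r_1,\ldots,\ell_k,r_k$. Let $B_k$ be the braid that, for $j=2,\ldots,k$ in turn, moves the pair $\ell_j$ to the far left, over all the strands in its way. At the top of $B_k$ the order is $\ell_k,\ldots,\ell_1,r_1,\ldots,r_k$, so $C_k$ joins $\ell_j$ to $r_j$. The band with larger index is on top at every crossing, and therefore
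\begin{equation}\label{layers}
C_kB_k=C_1^{\otimes k}
\end{equation}
by a regular isotopy.

\begin{defn}
For two--strand tangles $X_0,\ldots,X_k$, let
\[
M=B_k\,(Z^*X_1\otimes\cdots\otimes Z^*X_k)\,Y_k\,X_0,
\]
and define the closed diagram
\[
L(X_0;X_1,\ldots,X_k)=C_k\,(1_{2k}\otimes W_{2k})\,(M\otimes 1_2)\,\cu_2\cu_1.
\]
We extend $\Phi(X_0;X_1,\ldots,X_k)=a^{-1}\delta^{-1}\kb{L(X_0;X_1,\ldots,X_k)}$ multilinearly.
\end{defn}

In words, a band starts at the cap of $W_{2k}$, runs through the twist site $X_0$, and forks into $k$ branches. The $j$--th branch runs through $X_j$, then through the loop at its own far end, and then through $W_{2k}$, before it ends in that loop. When $k=1$,
\begin{equation}\label{series}
L(X_0;X_1)=L(1;X_1X_0).
\end{equation}

\begin{lemma}\label{delete}
If $X_j=e$ for some $j\ge1$, then $L(X_0;X_1,\ldots,X_k)$ is regularly isotopic to the disjoint union of a circle and the diagram in which the argument $X_j$ is omitted. For $k=0$, we have $\Phi(X_0)=\delta^{-1}\kb{\ca X_0\cu}$.
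\end{lemma}

\begin{proof}
The cap of $e$ turns $Y_k$ into $Y_{k-1}$. For its cup, we have $Z^*\cu=\cu\otimes\cu$. These two cups slide up through $B_k$ and $W_{2k}$, and together with two caps of $C_k$ they form a disjoint circle. The last claim holds because $W_0=\ca\sigma^{-1}=a\ca$.
\end{proof}

\begin{prop}\label{unknot}
If $X_0,\ldots,X_k$ are retractable, then $K=L(X_0;X_1,\ldots,X_k)$ is a ribbon knot with $u(K)\le1$, and
\[ D_K=\Phi(\wh X_0;\wh X_1,\ldots,\wh X_k). \]
\end{prop}

\begin{proof}
Change the crossing $\sigma_{2k+1}^{-1}$ of $W_{2k}$. By \eqref{untie} and \eqref{layers}, apart from one negative curl, the result is
\[ (C_1Z^*X_1\otimes\cdots\otimes C_1Z^*X_k)\,Y_k\,X_0\,\cu. \]
The closure $C_1Z^*\cu=C_1(\cu\otimes\cu)$ is a trivial circle, so $C_1Z^*$ is an unknotted arc with writhe zero. Replace it by $\ca$, and retract $X_1,\ldots,X_k$. Since $\ca^{\otimes k}Y_k=\ca$, we are left with $\ca X_0\cu$, which is the unknot. Hence $K$ is a knot, and $u(K)\le1$.

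The changed diagram has writhe $-1+\sum_{j=0}^k w(X_j)$. The two strands of the changed crossing are joined by a cap, so they are oppositely oriented, and that crossing is positive in $K$. Thus $K$ has writhe $1+\sum_{j=0}^k w(X_j)$, which gives the formula for $D_K$.

Replacing $X_j$ by $eX_j$ is a band move, and $eX_j$ is isotopic to $e$. By Lemma \ref{delete}, these $k$ band moves, for $j=1,\ldots,k$, turn $K$ into the unlink with $k+1$ components. So $K$ is ribbon.
\end{proof}

For retractable tangles $S,S_1,\ldots,S_k$ and $N\ge0$, we define the knots
\[
K(S)=L(1;S),\qquad K_N(S_1,\ldots,S_k)=L(\sigma^N;S_1\sigma^{-N},\ldots,S_k\sigma^{-N}).
\]

\begin{prop}\label{add}
Given retractable tangles $S_1,\ldots,S_k$, there is an integer $N_0$ such that for all $N\ge0$,
\[
D_{K_N(S_1,\ldots,S_k)}=1+\sum_{j=1}^k\big(D_{K(S_j)}-1\big)+O(a^{N_0-N}).
\]
\end{prop}

\begin{proof}
The elements $e/\delta$ and $r=1-e/\delta$ are orthogonal idempotents. For any retractable $S$, we have $\wh S=e/\delta+\wh Sr$. By Proposition \ref{unknot} and Lemma \ref{delete},
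\begin{equation}\label{single}
D_{K(S)}=1+\Phi(1;\wh Sr).
\end{equation}
Expand in the same way at the sites $1,\ldots,k$ of $K_N$. By Lemma \ref{delete}, each argument $e/\delta$ can be omitted, so
\[
D_{K_N(S_1,\ldots,S_k)}=\sum_{E\subset\{1,\ldots,k\}}\Phi\Big(\wh\sigma^N;\big(\wh S_j\,\wh\sigma^{-N}r\big)_{j\in E}\Big).
\]
The term with $E=\emptyset$ equals $1$. For $E=\{j\}$, the twists cancel by \eqref{series}, and the term equals $D_{K(S_j)}-1$ by \eqref{single}.

It remains to bound the terms with $|E|\ge2$. By \eqref{square}, for every $n\in\Z$ there are $\alpha_n,\beta_n\in\Z[z]$ with $\sigma^nr=(\alpha_n+\beta_n\sigma)r$. Hence
\[
\wh\sigma^N=e/\delta+a^N(\alpha_N+\beta_N\sigma)r,\qquad
\wh\sigma^{-N}r=a^{-N}(\alpha_{-N}+\beta_{-N}\sigma)r.
\]
So the term for $E$ is a linear combination of finitely many values of $\Phi$ that do not depend on $N$. Each coefficient is a polynomial in $z$ times $a^{-|E|N}$ or $a^{N-|E|N}$. For $|E|\ge2$, both exponents are at most $-N$.
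\end{proof}

\section{Skein algebra preliminaries}

From now on, put $z=q-q^{-1}$ and work over $\Q(a,q)$. Let a bar denote the automorphism $q\mapsto-q^{-1}$, which fixes $a$ and $z$. Define
\[ \partial f=\frac{f-\bar f}{q+q^{-1}}. \]
If $\alpha,\beta\in\Q(a,z)$, then $\partial(\alpha+\beta q)=\beta$. The map $\partial$ is $\Q(a,z)$--linear, and it does not raise the degree in $a$. We will write
\[ t=q^2,\qquad g=1+z^2(1+q^2)=t^2-t+t^{-1}. \]

Let $c=(a^{-1}+q^{-1})/\delta=O(a^{-1})$, and put
\[ \pi=\sigma+q^{-1}-ce,\qquad p=\frac{\pi}{q+q^{-1}}. \]
Then $ep=0$ and $\sigma p=qp$, and $1=e/\delta+p+\bar p$ is a decomposition into orthogonal idempotents. For any two--strand element $X$, define the scalar $[X]$ by $Xp=[X]\,p$. This scalar is multiplicative in $X$. If $X$ has coefficients in $\Q(a,z)$, then $X\bar p=\overline{[X]}\,\bar p$.

Let $x=x_2$, and let $R=\ca_3\,x\,\cu_3$ be the ring around two strands.

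\begin{lemma}\label{hook}
We have $z[R]=ag+O(1)$. Moreover,
\[ Z\,(p\otimes p)=h\;p\,\ca_2\,(p\otimes p),\qquad W_2\,(p\otimes p)=\omega\;Z\,(p\otimes p), \]
where $h=z(q+q^{-1})(1-a^{-1}q^{-1})$ and $\omega=ag+O(1)$.
\end{lemma}

\begin{proof}
Apply \eqref{square} to $x=\sigma_2\sigma_1^2\sigma_2$. By the braid relation, and since $\sigma_2e_1\sigma_2=\sigma_1^{-1}e_2\sigma_1^{-1}$ by \eqref{isot},
\[
x=1+z(\sigma_2+\sigma_1\sigma_2\sigma_1)-za^{-1}(e_2+\sigma_1^{-1}e_2\sigma_1^{-1}).
\]
Let $p_1$ denote $p$ on the first two strands. It commutes with $x$, so
\begin{equation}\label{xp}
xp_1=p_1xp_1=p_1\Big(1+z(1+q^2)\sigma_2-za^{-1}(1+q^{-2})e_2\Big)p_1.
\end{equation}
Closing the third strand gives
\[ [R]=\delta+za(1+q^2)-za^{-1}(1+q^{-2}). \]
Since $z\delta=a+O(1)$, the first claim follows.

Next, $\ca_3(p\otimes p)=0$, while $\ca_3\sigma_2=\ca_2\sigma_3^{-1}$ and $\ca_3e_2=\ca_2$ by \eqref{isot}. So \eqref{xp} gives the formula for $Z$, with
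\[ h=z(1+q^2)q^{-1}-za^{-1}(1+q^{-2}). \]

For $W_2$, we first show that
\begin{equation}\label{cubic}
(x-q^4)(x-q^{-2})(x-a^{-2}q^{-2})\,p_1=0.
\end{equation}
The full twist $x\sigma_1^2$ is central in the three--strand algebra, and $x\sigma_1^2p_1=q^2xp_1$. Since $xe_1=e_1$, the full twist acts by $a^{-2}$ on the ideal generated by $e_1$. The quotient by this ideal is the semisimple Hecke algebra on three strands. There, $p_1$ is nonzero in only two irreducible representations: the character $\sigma_i\mapsto q$, and the two--dimensional representation. On these the full twist acts by $q^6$ and by $1$, respectively. So $(x-q^4)(x-q^{-2})p_1$ lies in the ideal, and \eqref{cubic} follows.

By \eqref{cubic}, for some scalar $\lambda$,
\[ x^2p_1=\big((q^4+q^{-2}+a^{-2}q^{-2})\,x+\lambda+a^{-2}x^{-1}\big)p_1. \]
By \eqref{untie}, $\ca_3x^{-1}=a\,\ca_3x\sigma_3$. Therefore
\[
\ca_3x^2(p\otimes p)=\kappa\;Z\,(p\otimes p),\qquad \kappa=q^4+q^{-2}+a^{-1}q+a^{-2}q^{-2}.
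\]
Now substitute $\sigma_3^{-1}=\sigma_3-z+ze_3$ in $W_2$, and use \eqref{untie}:
\[ W_2=a^{-1}\ca_3-z\,\ca_3x^2+z\,RZ. \]
This gives $\omega=z[R]-z\kappa=ag+O(1)$.
\end{proof}

\begin{prop}\label{formula}
There is $\Gamma=a^2q^3g+O(a)$ in $\Q(a,q)$ such that for every retractable $S$,
\[ D_{K(S)}-1=\partial\big([\wh S]\,\Gamma\big). \]
\end{prop}

\begin{proof}
We have $\wh Sr=[\wh S]\,p+\overline{[\wh S]}\,\bar p$. So by \eqref{single}, the formula holds with $\Gamma=(q+q^{-1})\,\Phi(1;p)$. We must find the leading term of $\Gamma$.

In $L(1;p)$, a single band runs from the cap of $W_2$ to the cup of $Z^*$. The idempotent $p$ commutes with an encircling strand, and it is invariant under rotation by $180^\circ$. So we may place copies of $p$ all along this band. Apply Lemma \ref{hook} to $W_2$, and its rotated form to $Z^*$. This produces the factor $\omega h^2$, and leaves a planar theta graph made of three bands, each carrying $p$. Thus
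\[
\kb{L(1;p)}=\omega h^2\,\tr\big(p\;b(p,p)\big),\qquad b(X,X')=\ca_2(X\otimes X')\cu_2,
\]
where $\tr$ is the value of the braid closure.

By \eqref{isot} and the skein relations,
\begin{gather*}
b(1,1)=\delta,\qquad b(\sigma,1)=b(1,\sigma)=a,\\
b(e,X)=b(X,e)=X,\qquad b(\sigma,\sigma^{-1})=e.
\end{gather*}
Hence $b(\sigma,\sigma)=e+za-z\sigma$. Also, $\tr1=\delta^2$, $\tr\sigma=a\delta$ and $\tr e=\delta$. Using $\delta=a/z+O(1)$, we obtain
\begin{align*}
[b(\pi,\pi)]&=z(a-q)+2aq^{-1}+\delta q^{-2}-2c(q+q^{-1})=aq^2/z+O(1),\\
\delta^{-1}\tr\pi&=a+\delta q^{-1}-c=aq/z+O(1).
\end{align*}
Therefore
\begin{equation}\label{Gamma}
\Gamma=a^{-1}\omega\cdot z^2(1-a^{-1}q^{-1})^2\,[b(\pi,\pi)]\;\delta^{-1}\tr\pi=a^2q^3g+O(a).\qedhere
\end{equation}
\end{proof}

We now describe an operation that makes new retractable tangles from old ones. Put
\[ \Theta(S)=Z\,(1_2\otimes S)\,\cu_2. \]
This is a ring around two strands, joined to the second strand by a band that carries $S$. Let $y=aq=[\wh\sigma]$.

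\begin{lemma}\label{theta}
If $S$ is retractable, then so is $\Theta(S)$. Write $[\wh S]=\alpha+\beta y$ with $\alpha,\beta\in\Q(a,z)$, so that $\beta=a^{-1}\partial[\wh S]$. Then
\[
\big[\wh{\Theta(S)}\big]=\alpha y^{-2}+\beta y^2+(1-\alpha-\beta)\rho,\qquad\text{where }\ \rho=[R]/\delta=g+O(a^{-1}).
\]
\end{lemma}

\begin{proof}
The tangle $\Theta(S)$ consists of two arcs from the bottom to the top. Since $\ca Z=\ca\otimes\ca$, we have $\ca\Theta(S)=(\ca\otimes\ca S)\,\cu_2$, which is planar isotopic to $\ca S$. So $\Theta(S)$ is retractable, and $\wh{\Theta(S)}=\Theta(\wh S)$.

We evaluate the linear map $\Theta$ on a basis. By \eqref{isot}, $\Theta(e)=R$ and
\[ \Theta(\sigma)=\ca_3\sigma_2\sigma_1^2\cu_3=a\sigma^2. \]
By \eqref{isot} and \eqref{square},
\[
\Theta(1)=a^{-1}\ca_3\sigma_2\,(1+z\sigma_1-za^{-1}e_1)\,\cu_2=a^{-1}\big(a^{-1}+ze-za^{-1}\sigma^{-1}\big)=a^{-2}\sigma^{-2}.
\]
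Finally, $\wh S=\alpha+\beta\wh\sigma+\gamma e$ for some $\gamma$, and $e\wh S=e$ implies $\gamma=(1-\alpha-\beta)/\delta$. The formula follows, and the estimate for $\rho$ comes from Lemma \ref{hook}.
\end{proof}

\section{Kauffman polynomials with prescribed terms}

By Propositions \ref{add} and \ref{formula}, we need to know the possible leading terms of sums of the scalars $[\wh S]$. Proposition \ref{add} provides only sums, so negative signs must come from the tangles themselves.

\begin{prop}\label{leading}
For every $\psi\in\Z[t^{\pm1}]$ and $d\in\Z$, there is a finite, possibly empty, list of retractable tangles $S_1,\ldots,S_k$ such that
\[ \sum_{j=1}^k[\wh S_j]=y^d\psi+O(a^{d-1}). \]
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of all $\psi\in\Z[t^{\pm1}]$ for which such a list exists. This set does not depend on $d$, since we may multiply every $S_j$ by $\sigma^{\pm1}$. It contains $0$ and $1$. It is closed under addition, by concatenating lists, and under multiplication, by taking all pairwise products. We will find three more elements of $\Lambda$ using Lemma \ref{theta}.

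Since $q^2=1+zq$,
\begin{gather*}
y^2=a^2+az\,y,\qquad y^3=a^3z+a^2(1+z^2)\,y,\\
y^{-1}=-a^{-1}z+a^{-2}y.
\end{gather*}

First, let $P=\sigma^{-2}\,\Theta(\sigma^2)$. Lemma \ref{theta}, with $\alpha=a^2$ and $\beta=az$, gives
\[ [\wh P]=az+O(1)=y(1-t^{-1})+O(1). \]
So $1-t^{-1}\in\Lambda$.

Second, for $S=\sigma^{-1}P$ we have $[\wh S]=az\,y^{-1}+O(a^{-1})$. Hence $\alpha=O(1)$ and $\beta=a^{-1}z+O(a^{-2})$, and
\[ \big[\wh{\Theta(S)}\big]=azt+O(1)=y(t-1)+O(1). \]
So $t-1\in\Lambda$. It follows that $\Lambda$ contains $t$, and also $z^2=(t-1)(1-t^{-1})$.

Third, let $Q=\sigma^{-2}\,\Theta(\sigma^3)$. Lemma \ref{theta}, with $\alpha=a^3z$ and $\beta=a^2(1+z^2)$, gives
\[ [\wh Q]=a^2(1+z^2)-az\,gt^{-1}+O(1). \]
Now $gt^{-1}=t-1+t^{-2}$, $\partial t=z$ and $\partial(t^{-2})=-z(2+z^2)$, so $\partial(gt^{-1})=-z(1+z^2)$. Thus for $S=Q$,
\[ \alpha=a^2(1+z^2)+O(a),\qquad \beta=z^2(1+z^2)+O(a^{-1}). \]
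Since $z^2t-g=-(1+z^2)$, we get
\[
\big[\wh{\Theta(Q)}\big]=a^2(1+z^2)(z^2t-g)+O(a)=-y^2t^{-1}(1+z^2)^2+O(a).
\]
So $-t^{-1}(1+z^2)^2\in\Lambda$.

Multiplying this element by $t$ and adding $2z^2+z^4$ shows that $-1\in\Lambda$. Therefore $\Lambda$ is a ring. It contains $t$ and $1-t^{-1}$, so $\Lambda=\Z[t^{\pm1}]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
As explained in Section 2, we may replace $F_K$ by $D_K$.

We have $g=1+2z^2+z^3q$ and $q^{-1}=q-z$. Hence $\partial g=z^3$ and $\partial(q^{-1}g)=1+2z^2$. Put
\[ \eta=(1-2z^2)\,q^{-4}+4z\,q^{-3}\ \in\ \Z[t^{\pm1}]. \]
Then
\begin{equation}\label{eta}
\partial(\eta\,q^3g)=(1-2z^2)(1+2z^2)+4z^4=1.
\end{equation}

Let $a^d\varphi(z)$ be even, with $\varphi\in\Z[z]$. Then $\psi=q^{2-d}\varphi\,\eta$ involves only even powers of $q$, so $\psi\in\Z[t^{\pm1}]$. By Proposition \ref{leading}, there are retractable tangles $T_1,\ldots,T_l$ with
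\[ \sum_i[\wh T_i]=y^{d-2}\psi+O(a^{d-3})=a^{d-2}\varphi\,\eta+O(a^{d-3}). \]
By Proposition \ref{formula} and \eqref{eta},
\begin{equation}\label{step}
\sum_i\big(D_{K(T_i)}-1\big)=a^d\varphi(z)+O(a^{d-1}).
\end{equation}

We now build a list of retractable tangles $S_1,\ldots,S_k$, starting from the empty list. At each stage, the remainder
\[ G-1-\sum_{j=1}^k\big(D_{K(S_j)}-1\big) \]
is an even polynomial in $\Z[a^{\pm1},z]$. If its highest term in $a$ is $a^d\varphi(z)$ with $d\ge-n$, we append the tangles from \eqref{step}. This lowers the degree of the remainder. After finitely many steps, the remainder is $O(a^{-n-1})$.

Fix the resulting list, and let $K=K_N(S_1,\ldots,S_k)$. By Proposition \ref{add}, for all large $N$,
\[ D_K=G+O(a^{-n-1}). \]
By Proposition \ref{unknot}, $K$ is a ribbon knot with $u(K)\le1$.

Finally, choose $l$ with $2l>n$. For each $j\in\Z$, apply the argument above to $G+ja^{-2l}$, with $2l$ in place of $n$. The polynomials of the resulting knots agree with $G$ in all degrees $i\ge-n$, and they have distinct coefficients of $a^{-2l}$. So these knots are distinct, and at most one of them is trivial. All the others have unknotting number one.
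\end{proof}

\begin{example}
The computation in Proposition \ref{formula} can be compared with familiar knots. Replace $W_2$ by $Z$ in $K(S)$, so that both ends of the band are simple loops around it. This removes the factor $a^{-1}\omega$ from \eqref{Gamma}. What remains has leading term $a^2q^3$, and at $q=\pm1$ it equals $q(1-a^{-1}q)^2(a-a^{-1})^2$.

For $S=1$, the formula gives
\[ D=a^2(1+z^2)+O(a),\qquad D(a,0)=a^2-a^{-2}+a^{-4}. \]
For $S=\sigma$, it gives
\[ D=a^3(2z+z^3)+O(a^2),\qquad D(a,0)=-2a^2+5-2a^{-2}. \]
These agree with the polynomials of the stevedore knot and the square knot, the two ribbon knots with six crossings.
\end{example}

\begin{thebibliography}{99}

\bibitem{BW}
\textbf{J\,S Birman}, \textbf{H Wenzl}, \emph{Braids, link polynomials and a new algebra}, Trans. Amer. Math. Soc. 313 (1989) 249--273

\bibitem{CK}
\textbf{A Champanerkar}, \textbf{I Kofman}, \emph{On links with cyclotomic Jones polynomials}, Algebr. Geom. Topol. 6 (2006) 1655--1668

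\bibitem{Fuj}
\textbf{H Fujii}, \emph{First common terms of the HOMFLY and Kauffman polynomials, and the Conway polynomial of a knot}, J. Knot Theory Ramifications 8 (1999) 447--462

\bibitem{Ito}
\textbf{T Ito}, \emph{Knots whose braided satellite have the same HOMFLY polynomial up to given $z$--degrees}, arXiv:2410.12344

\bibitem{Kan}
\textbf{T Kanenobu}, \emph{Infinitely many knots with the same polynomial invariant}, Proc. Amer. Math. Soc. 97 (1986) 158--162

\bibitem{Kau}
\textbf{L\,H Kauffman}, \emph{An invariant of regular isotopy}, Trans. Amer. Math. Soc. 318 (1990) 417--471

\bibitem{Kaw}
\textbf{A Kawauchi}, \emph{Almost identical link imitations and the skein polynomial}, from: ``Knots 90 (Osaka, 1990)'', de Gruyter, Berlin (1992) 465--476

\bibitem{Kon}
\textbf{H Kondo}, \emph{Knots of unknotting number 1 and their Alexander polynomials}, Osaka J. Math. 16 (1979) 551--559

\bibitem{Lic}
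\textbf{W\,B\,R Lickorish}, \emph{Polynomials for links}, Bull. London Math. Soc. 20 (1988) 558--588

\bibitem{Mur}
\textbf{J Murakami}, \emph{The Kauffman polynomial of links and representation theory}, Osaka J. Math. 24 (1987) 745--758

\bibitem{Ng}
\textbf{L Ng}, \emph{A Legendrian Thurston--Bennequin bound from Khovanov homology}, Algebr. Geom. Topol. 5 (2005) 1637--1653

\bibitem{Oht}
\textbf{T Ohtsuki} (editor), \emph{Problems on invariants of knots and 3--manifolds}, Geom. Topol. Monogr. 4 (2002) 377--572, arXiv:math/0406190

\bibitem{Rud90}
\textbf{L Rudolph}, \emph{A congruence between link polynomials}, Math. Proc. Cambridge Philos. Soc. 107 (1990) 319--327

\bibitem{Rud93}
\textbf{L Rudolph}, \emph{Quasipositivity as an obstruction to sliceness}, Bull. Amer. Math. Soc. 29 (1993) 51--59

\bibitem{Rut}
\textbf{D Rutherford}, \emph{The Thurston--Bennequin number, Kauffman polynomial, and ruling invariants of a Legendrian link: the Fuchs conjecture and beyond}, Int. Math. Res. Not. (2006) Art. ID 78591

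\bibitem{Sak}
\textbf{T Sakai}, \emph{A remark on the Alexander polynomials of knots}, Math. Sem. Notes Kobe Univ. 5 (1977) 451--456

\bibitem{Sch}
\textbf{M Scharlemann}, \emph{Unknotting number one knots are prime}, Invent. Math. 82 (1985) 37--55

\end{thebibliography}

\end{document}
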